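# Twisted Whittaker sheaves on affine flags and the mixed quantum group: a proof by contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Yang proved that the twisted Whittaker category on the affine flag variety is equivalent to a category of factorization modules. When the parameter $q$ avoids small torsion, this is the category of representations of the mixed quantum group. We give a short local proof of the first equivalence, for every $q$. On the affine line, our functor restricts an Iwahori–Whittaker sheaf to a Kazhdan–Lusztig slice and integrates it along a map to a configuration space. Both spaces are cones, and full faithfulness follows by applying the contraction principle to each of them.

## 1. Introduction

### 1.1. Reminder on the work of [Y]

Let $G$ be a reductive group with Langlands dual $\check G$ and affine flag variety $\mathrm{Fl}$. Arkhipov and Bezrukavnikov [AB] described Whittaker sheaves on $\mathrm{Fl}$ through the Springer resolution for $\check G$. Yang [Y] established the quantum version, by constructing a functor $F^L$ from the twisted Whittaker category to factorization modules over an algebra $\Omega_q^{L,\prime}$ and proving that it is an equivalence.

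The $!$-stalks of $F^L$ can be computed, but a standard factorization module is recognized by its $*$-stalks. To pass from one to the other, [Y] uses Raskin's duality for Whittaker categories, local-to-global comparisons for Whittaker and semi-infinite sheaves, and a local acyclicity theorem on Drinfeld's compactification.

**Question.** Can the functor be constructed so that both kinds of stalks are visible?

### 1.2. The main theorem

We construct such a functor $F$. For every $q$ it is a t-exact equivalence of highest weight categories
$$\mathrm{Whit}_q(\mathrm{Fl})\simeq \Omega_q^{L,\prime}\text{-FactMod}$$
(Theorem 4.2.1). The equivalence with $\mathrm{Rep}_q^{\mathrm{mxd}}(\check G)$ (Theorem 3.2.1) follows from the same two results about the algebra that [Y] quotes.

The proof uses no result of [Y] and none of the tools listed in Section 1.1. An appendix, on which the proof does not depend, shows that $F\simeq F^L$.

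### 1.3. Earlier work

In the de Rham setting, at good levels, another route to Theorem 3.2.1 goes through Kac–Moody representations, by combining [CDR] and [CF]. Travkin and Yang [TY] recently extended the method of [Y], with its local and global models, to supergroups.

Our ingredients have the following sources.

- The standard objects and the formal last step in Section 6.4 follow [AB] and [Y].
- Integration over Zastava spaces comes from [G1, GL1], and factorizable sheaves from [BFS].
- The comparison of the Whittaker and Iwahori–Whittaker models is known [R, CDR]. We include a short proof.
- The description of slices by Gauss decomposition at infinity is modelled on [BFN].
- Contraction on slices goes back to [KL], and the proof of Lemma 7.1.1 is Springer's [S].
- The gallery formula for Wakimoto sheaves is the alcove walk formula [Gö].

The new point is that this functor, on this model, turns the hard stalk computation into a contraction.

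### 1.4. Strategy of proof

Iwahori–Whittaker sheaves have finite-dimensional supports. They can be pulled back directly to a Zastava space $\mathcal Y$ that allows a modification at the marked point. We define $F$ as $*$-pullback to $\mathcal Y$ followed by $!$-pushforward to the configuration space.

Convolution with a Wakimoto sheaf translates the configuration space, so only the weight $0$ has to be treated. The $*$-stalks of $F(\Delta_0)$ are then given by base change. On the affine line, the degree $0$ part of $\mathcal Y$ is a transversal slice in $\mathrm{Fl}$, and a single $\mathbb G_m$-action contracts both the slice and the configuration space. Hence the $!$-stalk of $F(\mathcal F)$ at the origin is the $!$-stalk of $\mathcal F$ at the base point.

### 1.5. Organization of the paper

1. Section 2 introduces $\mathcal Y$ and describes its geometry.
2. Sections 3 and 4 state the two versions of the theorem.
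3. Section 5 treats the Iwahori–Whittaker model and the standard objects.
4. Section 6 constructs $F$ and proves the theorem modulo Proposition 6.4.1.
5. Section 7 proves that proposition.
6. Appendix A compares $F$ with $F^L$.

### 1.6. Generality

We work with D-modules in characteristic $0$, or with ind-constructible $\overline{\mathbb Q}_\ell$-sheaves in positive characteristic. These theories have an exponential sheaf $\exp$, and they are the ones treated in the body of [Y]. For the others, including the Betti theory, [Y, §1.6.1] substitutes the Kirillov model and reduces to the de Rham statement by the Riemann–Hilbert correspondence and the Lefschetz principle. We add nothing to that reduction.

The parameter is any factorization gerbe $\mathcal G$ on the affine Grassmannian, tame in the de Rham case and torsion in the $\ell$-adic case. Its quadratic form is $q$.

### 1.7. Conventions and notations

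The ground field $\mathsf k$ is algebraically closed, and $\mathsf e$ is the coefficient field. As in [Y], the group $[G,G]$ is simply connected. Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$. Let $\Lambda\supset\Lambda^+$ be the coweights and the dominant coweights, $\alpha_i$ the simple coroots, and $\check\alpha_i$ the simple roots. Let $\rho$ and $\check\rho$ be the half-sums of the positive coroots and roots. Put $d_\lambda=\langle\lambda,2\check\rho\rangle$.

Fix a smooth projective curve $X$, a point $x$ and a coordinate $t$ at $x$. Put $\mathcal O=\mathsf k[[t]]$ and $\mathcal K=\mathsf k((t))$. All groups are twisted by $\omega_X^\rho$, so that the simple root coordinates on $N$ are $1$-forms. Locally, $dt$ removes the twist. The Iwahori subgroup is $I$, its radical is $I^0$, and $\mathrm{Fl}=G(\mathcal K)/I$. For $w$ in the extended affine Weyl group $W^{\rm ext}$, let $\iota_w$ be the inclusion of the point $w\in\mathrm{Fl}$ and $\delta_w$ its skyscraper sheaf. Put $N_1=\mathrm{Ad}_{t^{-\rho}}N(\mathcal O)$.

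Categories are cocomplete DG categories, and $\mathrm{Hom}$ is a complex. For D-modules, "constructible" means holonomic. We ignore nilpotents and Tate twists.

## 2. Geometric preparation

### 2.1. Configuration spaces and gerbes

Let $\mathrm{Conf}$ classify nonzero divisors $-\sum_i\alpha_iE_i$ with each $E_i$ effective. Let $\mathrm{Conf}_{\infty x}$ classify divisors of this form, possibly zero, plus an arbitrary coweight at $x$. A superscript $\lambda$ fixes the total degree. Then $\mathrm{Conf}^\lambda_{\infty x}$ is the increasing union of the schemes
$$\mathrm{Conf}^\lambda_{\le\nu}=\Big\{\nu x-\sum_i\alpha_iE_i\Big\},$$
which are products of symmetric powers of $X$. Let $i_\lambda$ be the inclusion of the point $\lambda x$.

For an $R$-point $D$ of $\mathrm{Conf}_{\infty x}$, let $\mathcal O_D\subset\mathcal K_D$ be the functions on the formal neighbourhood of $\mathrm{supp}(D)\cup x$ and on the punctured neighbourhood. The sum of the residues of the simple root coordinates is a character $\chi_D$ of $N(\mathcal K_D)$. On $N(\mathcal K)$ we call it $\chi$.

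We use two standard facts about $\mathcal G$.

**(G1)** It induces a multiplicative and factorizable gerbe on the groups $G(\mathcal K_D)$, trivialized on $G(\mathcal O_D)$, $N(\mathcal K_D)$ and $N^-(\mathcal K_D)$. The fibre $\mathcal G(g)$ is unchanged if one forgets points where $g$ is regular [GL2]. The gerbe $\mathcal G^\Lambda$ on the configuration spaces has fibre $\mathcal G(h)$ at $D$, where $h\in T(\mathcal K_D)$ has divisor $D$.

**(G2)** Near any finite subset of $X$, one has $\mathcal G\simeq\bigotimes_k\mathcal L_k^{\zeta_k}$, where the $\mathcal L_k$ are determinant lines of representations of $G$ and the $\zeta_k$ are Kummer sheaves.

Fact (G2) follows from the classification in [GL2, §3] and [Z]. Locally, $\mathcal G$ is determined by $q$, and $q$ comes from $\mathrm{Quad}(\Lambda,\mathbb Z)^W\otimes\mathfrak Z$, where $\mathfrak Z$ is the divisible group of allowed Kummer sheaves. The forms of determinant lines span $\mathrm{Quad}(\Lambda,\mathbb Q)^W$.

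### 2.2. The space $\mathcal Y$

Write $t\in\mathcal O_D$ for an equation of $x$ that agrees with our coordinate to first order. Nothing below depends on this choice. Put
$$N_{1,D}=\mathrm{Ad}_{t^{-\rho}}N(\mathcal O_D),\qquad Q_D=\{b\in B^-(\mathcal O_D): b(x)\in T\}.$$

**Definition 2.2.1.** The ind-scheme $\mathcal Y$ classifies triples
$$D\in\mathrm{Conf}_{\infty x},\qquad n\in N_{1,D}\backslash N(\mathcal K_D),\qquad b\in B^-(\mathcal K_D)/Q_D,$$
such that the $T$-part of $b$ has divisor $D$ and $g:=nb$ lies in $G(\mathcal O_D[t^{-1}])$.

Remembering $D$, or expanding $g$ at $x$, gives maps
$$\mathrm{Conf}_{\infty x}\xleftarrow{\ \pi\ }\mathcal Y\xrightarrow{\ g\ }N_1\backslash\mathrm{Fl}.$$
By (G1), $\mathcal G(g)=\mathcal G(n)\otimes\mathcal G(b)=\mathcal G^\Lambda_D$. Thus $g^*\mathcal G=\pi^*\mathcal G^\Lambda$.

Omitting the point $x$ gives the open Zastava space $\pi:Z\to\mathrm{Conf}$. It classifies $D$, $n\in N(\mathcal O_D)\backslash N(\mathcal K_D)$ and $b\in B^-(\mathcal K_D)/B^-(\mathcal O_D)$, with $b$ of divisor $D$ and $nb\in G(\mathcal O_D)$. It is well known that $Z^\lambda$ is smooth of dimension $-d_\lambda$.

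For disjoint supports, $\mathcal O_{D_1+D_2}=\mathcal O_{D_1}\times\mathcal O_{D_2}$. So $Z$ factorizes, and the pullback of $\mathcal Y$ to $(\mathrm{Conf}\times\mathrm{Conf}_{\infty x})_{\rm disj}$ is $(Z\times\mathcal Y)_{\rm disj}$. Under this identification $\chi_D$ is additive, and $g$ depends only on the second factor.

**Lemma 2.2.2.** *Locally on $\mathrm{Conf}^\lambda_{\le\nu}$, the space $\mathcal Y$, with $g$, $\chi_D$ and the gerbes, is an étale pullback of the same data for $(X,x)=(\mathbb A^1,0)$.*

*Proof.* Given $D$, choose for $t$ a rational function that is étale and injective on $\mathrm{supp}(D)\cup x$. Near $D$ it induces an étale map of configuration spaces and identifies the rings $\mathcal O_D\subset\mathcal K_D$. All the data are defined in terms of these rings, the gerbes by (G2). ∎

### 2.3. Translations

For $\nu\in\Lambda^+$, let $C_\nu=\{(g_1I,g_2I): g_1^{-1}g_2\in It^\nu I\}$. Its projections $p_1,p_2$ to $\mathrm{Fl}$ are affine space bundles of rank $d_\nu$. Since $t^{-\nu}Q_Dt^\nu\subset Q_D$, there is a map
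$$\tau_\nu:\mathcal Y^\lambda\to\mathcal Y^{\lambda+\nu},\qquad (D,n,b)\mapsto(D+\nu x,\,n,\,bt^\nu).$$

**Lemma 2.3.1.** *The map $(g,gt^\nu):\mathcal Y^\lambda\to N_1\backslash C_\nu$ identifies $\tau_\nu$ with the base change of $p_2$ along $g:\mathcal Y^{\lambda+\nu}\to N_1\backslash\mathrm{Fl}$.*

*Proof.* The fibre of $\tau_\nu$ over $b$ is $bQ_Dt^{-\nu}Q_D/Q_D$. The fibre of $p_2$ over $g$ is $gIt^{-\nu}I/I$. We have $I=(I\cap B^-(\mathcal K))N(\mathcal O)$, and $N(\mathcal O)$ fixes the point $t^{-\nu}$. Hence both fibres are the quotient of $N^-(t\mathcal O)$ by its conjugate under $t^{-\nu}$. ∎

### 2.4. Slices

Let $(X,x)=(\mathbb A^1,0)$. For a group $L$, put $L_\infty=\ker(L[[t^{-1}]]\to L)$. Let $\mathbb G_m$ act on $\mathrm{Fl}$ by
$$c\cdot g(t)=c^{-2\rho}g(c^{-2}t),\tag{2.4.1}$$
and on divisors by the dilation $y\mapsto c^2y$.

**Lemma 2.4.1.** *Let $\lambda\in\Lambda^+$. There is a choice of representatives $(n,b)$ on $\mathcal Y^\lambda$ with the following properties.*

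1. *$\chi_D(n)=0$.*
2. *For a subgroup $A_\lambda\subset N_1$ of dimension $d_{\lambda+\rho}$, the map $A_\lambda\times\mathcal Y^\lambda\to\mathrm{Fl}$, $(a,y)\mapsto a\,g(y)$, is an open embedding.*
3. *$\mathcal Y^\lambda$ is ind-affine, the action (2.4.1) contracts it to $t^\lambda$, and $\pi$ is equivariant.*

*Proof.* Let $R[t]_D\subset R((t^{-1}))$ be the ring of functions off $\mathrm{supp}(D)\cup0$. We have $\mathcal K_D/\mathcal O_D=R[t]_D/R[t]$, and $N$ and $N^-$ are unipotent. So we may replace $\mathcal O_D\subset\mathcal K_D$ by $R[t]\subset R[t]_D$ in Definition 2.2.1.

Write $b=h_Dn^-$, where $h_D\in t^\lambda T_\infty$ is the rational function with divisor $D$ and leading term $t^\lambda$. Because
$$R((t^{-1}))=R[t]\oplus t^{-1}R[[t^{-1}]]=tR[t]\oplus R[[t^{-1}]],$$
there are unique representatives $n\in\mathrm{Ad}_{t^{-\rho}}N_\infty$ and $n^-\in N^-[[t^{-1}]]$. The simple root coordinates of $n$ are $O(t^{-2})\,dt$ at infinity, so the residue theorem gives (1).

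These representatives identify
$$\mathcal Y^\lambda=G[t^{\pm1}]\cap\big(\mathrm{Ad}_{t^{-\rho}}N_\infty\cdot t^\lambda T_\infty\cdot N^-[[t^{-1}]]\big).\tag{2.4.2}$$
To construct the inverse map, take $g=nhn^-$ on the right-hand side. The antidominant characters of $h$ are matrix coefficients of $g$, so they are monic Laurent polynomials. Thus $h=h_D$ for a unique $D$. Off $\mathrm{supp}(D)\cup0$ the map $g$ lands in the open cell $NTN^-$, so $n$ and $n^-$ are regular there.

Let $U\subset G[t^{-1}]$ be the preimage of $N^-$ under evaluation at infinity. The big cell $t^\lambda U\to\mathrm{Fl}$ is an open embedding. By the Iwahori factorization,
$$t^\lambda U=G[t^{\pm1}]\cap\big(\mathrm{Ad}_{t^{\lambda}}N_\infty\cdot t^\lambda T_\infty\cdot N^-[[t^{-1}]]\big).$$
Put $A_\lambda=\mathrm{Ad}_{t^\lambda}N_\infty\cap\mathrm{Ad}_{t^{-\rho}}N[t]$. Multiplication $A_\lambda\times\mathrm{Ad}_{t^{-\rho}}N_\infty\to\mathrm{Ad}_{t^\lambda}N_\infty$ is an isomorphism. Therefore $A_\lambda\times\mathcal Y^\lambda\simeq t^\lambda U$, which proves (2) and ind-affineness.

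The action preserves (2.4.2) and dilates $D$. In the coordinate $gt^{-\lambda}$, it has weight $-2(\langle\rho,\check\alpha\rangle+k)$ on $\mathfrak g_{\check\alpha}t^k$. In the three factors of (2.4.2) we have, respectively,

- $\check\alpha>0$ and $k<-\langle\rho,\check\alpha\rangle$;
- $\check\alpha=0$ and $k<0$;
- $\check\alpha<0$ and $k\le\langle\lambda,\check\alpha\rangle\le0$.

All these weights are positive, which proves (3). ∎

**Corollary 2.4.2.** *For every $X$ and $\lambda$, the preimage in $\mathcal Y^\lambda$ of an $N_1$-stable closed subscheme of finite type in $\mathrm{Fl}$ has finite type. The map $g$ is smooth, and $g^!=g^*[-2d_{\lambda+\rho}]$ on $N_1$-equivariant sheaves, the pullbacks being taken along local lifts to $\mathrm{Fl}$.*

*Proof.* A bound on the poles of $g$ bounds the coefficient of $D$ at $x$ from above. Lemma 2.2.2 then reduces us to $\mathbb A^1$, and Lemma 2.3.1 to dominant $\lambda$. Now apply Lemma 2.4.1(2). ∎

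## 3. Statement of the main theorem

### 3.1. The Whittaker category

Put $\mathrm{Whit}_q(\mathrm{Fl})=\mathrm{Shv}_{\mathcal G}(\mathrm{Fl})^{N(\mathcal K),\chi}$. The left adjoint $\mathrm{Av}$ of the forgetful functor is defined on ind-constructible sheaves.

We also allow *right monodromy*. This means sheaves on $G(\mathcal K)/I^0$ that are right $T$-equivariant against a Kummer sheaf $\theta$. They are sheaves on $\mathrm{Fl}$ for the gerbe obtained by multiplying $\mathcal G$ by the $\theta$-th power of the torsor $G(\mathcal K)/I^0$. Everything in Sections 5–7 is proved for all $\theta$ at once. We omit $\theta$ from the notation, since in a convolution the monodromy of the result determines that of each factor.

Let $j_{w,!}$ and $j_{w,*}$ be the two extensions of the rank one $I^0$-equivariant perverse sheaf on $IwI/I$. They satisfy the usual relations
$$j_{w,!}\star j_{w',!}\simeq j_{ww',!}\quad\text{if lengths add},\qquad j_{w,!}\star j_{w^{-1},*}\simeq\delta_1\simeq j_{w^{-1},*}\star j_{w,!}.\tag{3.1.1}$$
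The first holds because multiplication of the cells is an isomorphism. It reduces the second to a computation on $\mathbb P^1$; see [AB, Lemma 8], [LY, Lemmas 3.4, 3.5] and [DLYZ]. Hence $J_\nu=j_{t^\nu,!}$, for $\nu\in\Lambda^+$, extends to the family of Wakimoto sheaves $J_\lambda$, with $J_\lambda\star J_\mu\simeq J_{\lambda+\mu}$.

The *standard objects* are $\Delta_\lambda=\mathrm{Av}(J_\lambda)$. The *costandard objects* $\nabla_\mu$ are characterized by the condition that $\mathrm{Hom}(\Delta_\lambda,\nabla_\mu)$ is $\mathsf e$ for $\lambda=\mu$ and $0$ otherwise. The t-structure is the one for which $\mathcal F\ge0$ means that every $\mathrm{Hom}(\Delta_\lambda,\mathcal F)$ lies in degrees $\ge0$.

### 3.2. The mixed quantum group

The mixed quantum group [G3] has Lusztig's form as its positive part and the De Concini–Kac form as its negative part. Its category $\mathrm{Rep}^{\rm mxd}_q(\check G)$ has Verma and coVerma modules as standard and costandard objects. One says that $q$ *avoids small torsion* if, in each simple factor, the order of $q$ on a long coroot exceeds the lacing number.

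**Theorem 3.2.1** ([Y, §3.3]). *For D-modules, if $q$ avoids small torsion, there is a t-exact equivalence $\mathrm{Whit}_q(\mathrm{Fl})\simeq\mathrm{Rep}^{\rm mxd}_q(\check G)$ that preserves standard and costandard objects.*

## 4. Factorization algebras and factorization modules

### 4.1. Standard modules

On $\mathrm{Conf}^\lambda$ define
$$\Omega=\pi_!\big(\exp(-\chi_D(n))\big)[-d_\lambda],$$
the direct image being taken from $Z^\lambda$. By the Künneth formula, $\Omega$ is a $\mathcal G^\Lambda$-twisted factorization algebra.

A factorization module is a twisted sheaf $\mathcal M$ on $\mathrm{Conf}_{\infty x}$ whose pullback to the disjoint locus is coherently identified with $\Omega\boxtimes\mathcal M$. On the stratum where the coefficient of $x$ equals $\lambda$, a module is determined by its fibre at $\lambda x$. Let $\Delta_{\lambda,\Omega}$ and $\nabla_{\lambda,\Omega}$ be the $!$- and $*$-extensions of the module with fibre $\mathsf e$. The following facts are formal [GL1, §5.3].

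- **(M1)** $\Delta_{\lambda,\Omega}$ corepresents $i_\lambda^!$. These objects are compact generators, and the $\nabla_{\mu,\Omega}$ are characterized by orthogonality to them.
- **(M2)** A constructible module is $\Delta_{\lambda,\Omega}$ if its $*$-stalk at $\mu x$ is $\mathsf e$ for $\mu=\lambda$ and $0$ otherwise.

The t-structure is defined by the standard objects, as in Section 3.1. Since $\Omega$ is perverse [G2], it agrees with the perverse t-structure [GL1, §5.4].

### 4.2. The strong form of the theorem

The algebra $\Omega$ is the algebra $\Omega_q^{L,\prime}$ of [Y], called $\Omega^{\rm Lus}_{q,\rm Whit}$ in [G2]. This description of it is due to Gaitsgory [G2], and Theorem A.1.1 proves it again independently.

**Theorem 4.2.1** ([Y, §§1.2, 6.4]). *For every $q$ there is a t-exact equivalence*
$$F:\mathrm{Whit}_q(\mathrm{Fl})\to\Omega\text{-FactMod}$$
*with $F(\Delta_\lambda)\simeq\Delta_{\lambda,\Omega}$ and $F(\nabla_\lambda)\simeq\nabla_{\lambda,\Omega}$.*

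Theorem 3.2.1 follows from this and two results that do not involve $\mathrm{Fl}$, both of which [Y] also quotes.

- If $q$ avoids small torsion, $\Omega$ is isomorphic to the factorization algebra $\Omega_q^L$ of Lusztig's quantum group [G2, Theorem 6.2.5].
- There is a t-exact equivalence $\Omega_q^L\text{-FactMod}\simeq\mathrm{Rep}_q^{\rm mxd}(\check G)$ matching standard and costandard objects ([GL1, §29], [CF]).

## 5. Standard objects of the Whittaker category

### 5.1. The Iwahori–Whittaker model

Let $I_1=\mathrm{Ad}_{t^{-\rho}}I^0=N_1\cdot(I_1\cap B^-(\mathcal K))$. Extend $\chi$ from $N_1$ to $I_1$, trivially on the second factor. Put $\mathcal W=\mathrm{Shv}_{\mathcal G}(\mathrm{Fl})^{I_1,\chi}$ and $O_w=I_1w\subset\mathrm{Fl}$.

Let $t^\lambda$ act on $\Lambda_{\mathbb R}$ as translation by $\lambda$. Let $\mathbf a$ be the alcove on which all positive roots take values in $(-1,0)$. The root subgroup of $\mathfrak g_{\check\alpha}t^k$ fixes $w$ exactly when $\check\alpha<k$ on $w\mathbf a$. Call $w$ *relevant* if $w\mathbf a$ lies in the chamber
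$$\mathsf C=\{\check\alpha_i>-1\text{ for all }i\},$$
whose apex is $-\rho$.

The only root subgroups on which $\chi$ is nontrivial are those of $\mathfrak g_{\check\alpha_i}t^{-1}$. So the category of equivariant sheaves on $O_w$, or on $N(\mathcal K)w$, is $\mathrm{Vect}$ if $w$ is relevant and $0$ otherwise. For relevant $w$, the group $I_1\cap B^-(\mathcal K)$ fixes $w$, so $O_w=N_1w$.

For relevant $w$, let $M_w\in\mathcal W$ be the $(N_1,\chi)$-equivariant $!$-average of $\delta_w$. It is extended by zero from $O_w$ and corepresents $\iota_w^!$. The $M_w$ are compact generators of $\mathcal W$. Likewise, the objects $\mathrm{Av}(M_w)=\mathrm{Av}(\delta_w)$ are compact generators of $\mathrm{Whit}_q(\mathrm{Fl})$. All these objects have endomorphism complex $\mathsf e$.

For a simple reflection $s\in W^{\rm ext}$, call the step from $w\mathbf a$ to $ws\mathbf a$ *upward* if the positive root defining their common wall increases. Write $\sim$ for isomorphism up to shift.

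**Lemma 5.1.1.** *Let $w$ be relevant.*

1. *If the step from $w$ to $ws$ is upward, then $ws$ is relevant, $O_w\subset\overline{O_{ws}}$, and $M_w\star j_{s,!}\sim M_{ws}$.*
2. *If $ws$ is not relevant, then $M_w\star j_{s,!}\sim M_w\sim M_w\star j_{s,*}$.*

*Proof.* (1) An upward step stays in $\mathsf C$ and moves away from $\mathbf a-\rho$, the alcove of $I_1$. So multiplication is an isomorphism $O_w\,\widetilde\times\,(IsI/I)\to O_{ws}$.

(2) Either convolution has nonzero stalks only on $O_w\cup O_{ws}$, hence only on $O_w$. It therefore has the form $M_w\otimes V$. By (3.1.1) its endomorphism complex is $\mathsf e$, so $V$ is a shifted line. ∎

Let $\mathbf b\subset\mathsf C$ be the alcove at the apex. Each connected component of $\mathrm{Fl}$ contains exactly one $m\in W^{\rm ext}$ with $m\mathbf a=\mathbf b$. A minimal gallery from $\mathbf b$ to an alcove of $\mathsf C$ takes only upward steps. So every relevant $w$ in the component of $m$ can be written $w=ms_1\cdots s_l$ with
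$$M_w\sim M_m\star j_{s_1,!}\star\cdots\star j_{s_l,!},\qquad m\in\overline{O_w}.\tag{5.1.1}$$

**Proposition 5.1.2.** *The functor $\mathrm{Av}:\mathcal W\to\mathrm{Whit}_q(\mathrm{Fl})$ is an equivalence, and it commutes with right convolution by $j_{w,!}$ and $j_{w,*}$.*

*Proof.* These convolutions are invertible and preserve the Whittaker condition, so they commute with $\mathrm{Av}$. Since $\mathrm{Av}$ matches compact generators, it remains to check full faithfulness. By (5.1.1) we may assume that the target object is $M_m$, and then that the source is some $M_w$.

By (5.1.1), the point $m$ lies in the closure of every relevant orbit in its component, for $I_1$ and hence for $N(\mathcal K)$. Orbits are locally closed, so no other relevant orbit lies in the closure of the orbit of $m$. Thus $\mathrm{Hom}(M_w,M_m)$ and $\mathrm{Hom}(\mathrm{Av}M_w,\mathrm{Av}M_m)$ both vanish for $w\ne m$. For $w=m$, both are spanned by the identity. ∎

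From now on we identify the two categories. Then $\Delta_\lambda=M_1\star J_\lambda$, and in particular $\mathrm{Hom}(\Delta_\lambda,\Delta_\lambda)=\mathsf e$.

### 5.2. Generation

**Proposition 5.2.1.** *The objects $\Delta_\lambda$ are compact generators of $\mathcal W$.*

*Proof.* Write $t^\lambda$ as any word in simple reflections and elements of length zero. The word traces a gallery starting at $\mathbf a$. Then $J_\lambda$ is the corresponding convolution, with $j_{s,!}$ at upward steps and $j_{s,*}$ at downward steps. To see this, convolve on the left with $j_{t^\nu,!}$ for very dominant $\nu$. Upward steps then become the steps that increase length, so by (3.1.1) both sides become $j_{t^{\nu+\lambda},!}$.

Let $w=ms_1\cdots s_l$ be as in (5.1.1). The stabilizer of $-\rho$ in the affine Weyl group maps onto the finite Weyl group. So it contains an element $z$ for which $zw$ is a translation $t^\lambda$. Choose a word in three parts,
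$$t^\lambda=m\cdot(m^{-1}zm)\cdot s_1\cdots s_l.$$

The first part descends inside $\mathsf C$ from $\mathbf a$ to $\mathbf b$ and ends with an element of length zero. By Lemma 5.1.1(1), it takes $M_1$ to $M_m$ up to shift. The second part goes around $-\rho$, using only reflections $s$ for which $ms$ is not relevant. By Lemma 5.1.1(2), it preserves $M_m$ up to shift. Hence
$$\Delta_\lambda\sim M_m\star j_{s_1,?}\star\cdots\star j_{s_l,?},$$
where each $?$ is $!$ or $*$.

Each $s_k$ raises the dimension of the orbit. So this object is supported on $\overline{O_w}$ and has rank one on $O_w$. By induction on $\dim O_w$, the $\Delta_\lambda$ generate every $M_w$. ∎

## 6. The functor to factorization modules

### 6.1. Construction

Let $\mathcal F\in\mathcal W$ be compact, that is, constructible and supported on finitely many orbits. On $\mathcal Y^\lambda$ put
$$\mathcal F_{\mathcal Y}=\exp(-\chi_D(n))\otimes g^*\mathcal F\,[-d_{\lambda+2\rho}].$$
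Replacing $n$ by $an$, with $a\in N_{1,D}$, replaces $g$ by $ag$. The two factors then change by inverse characters, so $\mathcal F_{\mathcal Y}$ is well defined. Its support has finite type by Corollary 2.4.2.

**Definition 6.1.1.** Put $F(\mathcal F)=\pi_!\mathcal F_{\mathcal Y}$ for compact $\mathcal F$, and extend $F$ by colimits.

The factorization of $\mathcal Y$ in Section 2.2 and the Künneth formula make $F(\mathcal F)$ a factorization module over $\Omega$.

The construction also applies with right monodromy $\theta$. Replacing $Q_D$ by its subgroup $\{b(x)=1\}$ gives a $T$-torsor over $\mathcal Y$. It is the pullback of $G(\mathcal K)/I^0$, and also of the torsor over $\mathrm{Conf}_{\infty x}$ formed by the $T$-parts of $b$. We multiply $\mathcal G^\Lambda$ by the $\theta$-th power of the latter torsor.

### 6.2. Wakimoto sheaves act by translation

**Proposition 6.2.1.** *The sheaf $F(\mathcal F\star J_\lambda)$ is the direct image of $F(\mathcal F)$ under $D\mapsto D+\lambda x$.*

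*Proof.* It suffices to treat $\lambda=\nu\in\Lambda^+$. Then $\mathcal F\star J_\nu=p_{2!}p_1^*\mathcal F[d_\nu]$. Lemma 2.3.1 and base change give
$$(\mathcal F\star J_\nu)_{\mathcal Y}\simeq\tau_{\nu!}\mathcal F_{\mathcal Y}.$$
The identification of gerbes used here is $\mathcal G(gt^\nu)=\mathcal G(g)\otimes\mathcal G(t^\nu)$, with $\mathcal G(t^\nu)$ trivialized by the choice of $J_\nu$. By (G1), it is pulled back from the same identity for the $T$-part of $b$, hence from $\mathrm{Conf}_{\infty x}$. Now apply $\pi_!$. ∎

### 6.3. The $*$-stalks

**Proposition 6.3.1.** *$F(\Delta_\lambda)\simeq\Delta_{\lambda,\Omega}$.*

*Proof.* By (M2) and Proposition 6.2.1, it suffices to compute the $*$-stalks of $F(M_1)$. By base change, the stalk at $\mu x$ is the compactly supported cohomology of $(M_1)_{\mathcal Y}$ on the locus where $D=\mu x$ and $nb\in N_1I$.

On this locus we may choose $n$ so that $nb\in I=N(\mathcal O)\cdot(I\cap B^-(\mathcal K))$. Uniqueness of the Gauss decomposition gives $n\in N(\mathcal O)$ and $b\in I$. So the locus is empty for $\mu\ne0$, and it is one point for $\mu=0$.

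Since $\dim O_1=d_\rho$, the $*$-stalk of $M_1$ at $1$ is $\mathsf e[2d_\rho]$. The stalk of $F(M_1)$ at the origin is therefore $\mathsf e$. ∎

### 6.4. Proof of Theorem 4.2.1 modulo Proposition 6.4.1

Let $o$ be the inclusion of the point $(0,1,1)\in\mathcal Y^0$. Corollary 2.4.2 gives
$$o^!\mathcal F_{\mathcal Y}=\iota_1^!\mathcal F=\mathrm{Hom}(\Delta_0,\mathcal F).$$

**Proposition 6.4.1.** *For compact $\mathcal F$, the natural map $o^!\mathcal F_{\mathcal Y}\to i_0^!\pi_!\mathcal F_{\mathcal Y}$ is an isomorphism.*

*Proof of Theorem 4.2.1.* Let $\mathcal F$ be compact. Applying Propositions 6.2.1 and 6.4.1 to $\mathcal F\star J_{-\lambda}$, and using Proposition 6.3.1 and (M1), we get
$$\mathrm{Hom}(F\Delta_\lambda,F\mathcal F)\simeq i_\lambda^!F(\mathcal F)\simeq\mathrm{Hom}(\Delta_\lambda,\mathcal F).\tag{6.4.1}$$

We must show that the map induced by $F$ between these two complexes is an isomorphism. This holds for $\mathcal F=\Delta_\lambda$, since both complexes are spanned by the identity. By (6.4.1), it also holds whenever $\mathrm{Hom}(\Delta_\lambda,\mathcal F)=0$. For general compact $\mathcal F$, the cone of
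$$\mathrm{Hom}(\Delta_\lambda,\mathcal F)\otimes\Delta_\lambda\to\mathcal F$$
satisfies that vanishing condition, so the claim follows.

By Propositions 5.2.1 and 6.3.1, $F$ takes a set of compact generators onto a set of compact generators. It is fully faithful on them, so it is an equivalence. On both sides the standard objects determine the costandard objects and the t-structure, so $F$ preserves these too. ∎

## 7. Proof of Proposition 6.4.1: contraction

### 7.1. The contraction principle

A *cone* is a reduced affine scheme $Y$ of finite type with a $\mathbb G_m$-action that extends to $a:\mathbb A^1\times Y\to Y$, where $a(0,Y)$ is a single point $o$. Every invertible function on a cone is constant.

Call a constructible sheaf *monodromic* if it lies in the thick subcategory generated by sheaves $\mathcal E$ with $a^*\mathcal E\simeq\Psi\boxtimes\mathcal E$ over $\mathbb G_m\times Y$, for some Kummer sheaf $\Psi$. By base change, $!$-pushforward along an equivariant map preserves this property.

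**Lemma 7.1.1.** *If $\mathcal E$ is monodromic on a cone $Y$, then $o^!\mathcal E\to\Gamma_c(Y,\mathcal E)$ is an isomorphism.*

*Proof.* We may assume $a^*\mathcal E\simeq\Psi\boxtimes\mathcal E$ over $\mathbb G_m\times Y$. By Verdier duality and excision, it suffices to show that $o^*\mathcal E=0$ implies $V:=\Gamma(Y,\mathcal E)=0$.

Under this hypothesis $a^*\mathcal E\simeq\Psi_!\boxtimes\mathcal E$ on all of $\mathbb A^1\times Y$, where $\Psi_!$ is the extension by zero. Pull back along $(c,y)\mapsto(c,cy)$ and push forward to $\mathbb A^1$. By the Künneth formula, this gives a map
$$\mathsf e_{\mathbb A^1}\otimes V\to\Psi_!\otimes V$$
that is invertible over $\mathbb G_m$. The map is zero, because $\Gamma(\mathbb A^1,\Psi_!)=0$. Hence $V=0$. ∎

### 7.2. End of the proof

By Lemma 2.2.2, we may take $(X,x)=(\mathbb A^1,0)$. Lemma 2.4.1 embeds $\mathcal Y^0$ in $\mathrm{Fl}$, and $\mathcal F_{\mathcal Y}$ becomes a shift of the restriction of $\mathcal F$.

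Let $Y$ be the intersection of $\mathcal Y^0$ with the closed support of $\mathcal F$. We may assume that it is nonempty. The action (2.4.1) normalizes $I_1$, preserves $\chi$ and fixes each $w$. So $Y$ is a cone with vertex $o$. For large $\nu$, it maps equivariantly to the affine space $P=\mathrm{Conf}^0_{\le\nu}$, which is a cone with vertex the zero divisor.

We first remove the twisting. By (G2), the gerbe on $\mathrm{Fl}$ is $\bigotimes_k\mathcal L_k^{\zeta_k}$, where each $\mathcal L_k$ is a determinant line or a line associated with $G(\mathcal K)/I^0$. These line bundles are $\mathbb G_m\ltimes I_1$-equivariant. Their restrictions to $Y$ are pulled back from $P$, compatibly with $g^*\mathcal G=\pi^*\mathcal G^\Lambda$. Trivialize them on $P$. The induced trivializations on $Y$ are homogeneous, since units on $Y$ are constant.

Next we check that $\mathcal F_{\mathcal Y}$ is monodromic. It suffices to treat $\mathcal F=M_w$. On $O_w$, each $\mathcal L_k$ has an $I_1$-invariant trivialization, which is unique up to a scalar and hence homogeneous. The ratio of the two trivializations is a homogeneous unit $f_k$ on $Y\cap O_w$. Up to shift, $M_w|_Y$ is the extension by zero of
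$$\exp(\chi_w)\otimes\bigotimes_kf_k^*\zeta_k,\qquad\text{where }\chi_w(uw)=\chi(u)\text{ for }u\in I_1.$$
The function $\chi_w$ is $\mathbb G_m$-invariant, so this sheaf is monodromic.

Finally, consider
$$o^!\mathcal F_{\mathcal Y}\longrightarrow i_0^!\pi_!\mathcal F_{\mathcal Y}\longrightarrow\Gamma_c(P,\pi_!\mathcal F_{\mathcal Y})=\Gamma_c(Y,\mathcal F_{\mathcal Y}).$$
Lemma 7.1.1 on $P$ shows that the second arrow is invertible. The same lemma on $Y$ shows that the composite is invertible. Hence the first arrow is invertible.

This proves Proposition 6.4.1, and with it Theorems 4.2.1 and 3.2.1. ∎

## Appendix A. Comparison with $F^L$

### A.1. The statement

We take from [Y, §§6.1–6.4] only the construction of $F^L$. Let $v:\mathbf{Fl}\to\mathrm{Conf}_{\infty x}$ be the ind-proper family with fibres
$$G(\mathcal K_D)/\{g\in G(\mathcal O_D):g(x)\in B\}.$$
The loops regular off $x$ give a map $u:\mathrm{Conf}_{\infty x}\times\mathrm{Fl}\to\mathbf{Fl}$. The pairs $(D,b)$ of Definition 2.2.1 form a subspace $\sigma:S^-\to\mathbf{Fl}$. In degree $\lambda$,
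$$F^L(\mathrm{Av}\,\mathcal F)=v_!\big(\mathcal S\otimes^!\mathcal J\big)[d_\lambda].\tag{A.1.1}$$

Here $\mathcal S$ is an $(N(\mathcal K_D),\chi_D)$-equivariant sheaf with $u^!\mathcal S=\omega\boxtimes\mathrm{Av}\,\mathcal F$. The kernel $\mathcal J$ is pulled back from the $!$-extension of the dualizing sheaf of the Ran version of $S^-$. Omitting $x$, and taking for $\mathcal S$ the vacuum Whittaker sheaf $\mathrm{Vac}$, gives $\Omega_q^{L,\prime}$.

**Theorem A.1.1.** *There are compatible isomorphisms $\Omega\simeq\Omega_q^{L,\prime}$ and $F\simeq F^L$.*

### A.2. The kernel

The following argument is Gaitsgory's [G4].

**Lemma A.2.1.** *The formation of this $!$-extension commutes with $!$-pullback on the base. In particular $\mathcal J=\sigma_!\omega$, and its fibre $\mathcal J_\lambda$ over $\lambda x$ is the $!$-extension from $N^-(\mathcal K)t^\lambda$. The same holds with right monodromy, and for the Grassmannian.*

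*Proof.* The closure of $S^-$ is stratified by relative orbits of the loop group of $N^-$. They are the repelling loci for $2\rho(\mathbb G_m)$. Let $i$ be the inclusion of a stratum and $s$ the inclusion of its fixed locus. Since the group acts transitively on the fibres over that locus, $s^!$ is conservative on equivariant sheaves.

So an equivariant $T$-monodromic sheaf is $!$-extended from $S^-$ exactly when $s^!i^*$ kills it for every boundary stratum. By Braden's theorem [Br, DG], $s^!i^*$ is $!$-restriction to the attracting locus followed by $*$-pushforward. Both operations commute with $!$-pullback on the base. ∎

### A.3. Proof of Theorem A.1.1

The map $b:\mathcal Y\to S^-\subset\mathbf{Fl}$ equals $n^{-1}\cdot u(D,g)$. By equivariance,
$$b^!\mathcal S=\exp(-\chi_D(n))\otimes g^!\mathrm{Av}\,\mathcal F.$$
The unit $\mathcal F\to\mathrm{Av}\,\mathcal F$ and Corollary 2.4.2 therefore give a map
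$$\mathcal F_{\mathcal Y}\to b^!\mathcal S[d_\lambda]=b^!(\mathcal S\otimes^!\mathcal J)[d_\lambda].\tag{A.3.1}$$
By adjunction we obtain a map $\phi$ from $F(\mathcal F)$ to (A.1.1). Omitting $x$ gives $\phi_0:\Omega\to\Omega_q^{L,\prime}$. Each step respects factorization.

The map $\phi$ makes sense for any pair $(\mathcal F,\mathcal S)$ as in Section A.1, with any right monodromy. Such pairs are stable under right convolution.

*Step 1: $i_0^!\phi$ is invertible.* By Proposition 6.4.1, this is the map
$$\iota_1^!\mathcal F\to\Gamma(\mathrm{Fl},\mathrm{Av}\,\mathcal F\otimes^!\mathcal J_0)$$
induced by $\mathcal F\to\mathrm{Av}\,\mathcal F$ and $\delta_1\to\mathcal J_0$. The first is invertible on $\iota_1^!$, by Proposition 5.1.2. Since $\mathrm{Av}\,\mathcal F$ is $N(\mathcal O)$-equivariant, it remains to show that the $*$-average of $\mathcal J_0$ over $N(\mathcal O)$ is supported at the fixed point $1$.

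The orbit $N^-(\mathcal K)\cdot1$ is the union of the cells $t^\nu It^{-\nu}I/I$ for $\nu\in\Lambda^+$. So $\mathcal J_0$ is a colimit of shifts of $t^\nu\cdot j_{t^{-\nu},!}$. Because $It^\nu I/I=N(\mathcal O)t^\nu I/I$, the average of this sheaf is a shift of $j_{t^\nu,*}\star j_{t^{-\nu},!}\simeq\delta_1$.

*Step 2: $i_\lambda^!\phi$ is invertible for all $\lambda$.* Form the correspondence $C_\nu$ on $\mathbf{Fl}$. Let $\kappa$ be the $!$-extension of its dualizing sheaf to the closure $\overline C_\nu$. The pair $(\overline C_\nu,C_\nu)$ is locally trivial over either factor, so
$$\mathcal S\star J_\nu=p_{2!}(p_1^!\mathcal S\otimes^!\kappa)[-d_\nu].$$
The proof of Lemma 2.3.1 shows that $p_1$ identifies $C_\nu\cap p_2^{-1}(S^-)$, taken over $D+\nu x$, with $S^-$ over $D$. By smooth base change, $p_{1!}(\kappa\otimes^!p_2^!\mathcal J)=\mathcal J$ after this translation.

Put $\mathcal T=p_1^!\mathcal S\otimes^!\kappa\otimes^!p_2^!\mathcal J[d_\lambda]$. By the projection formula, (A.1.1) for $\mathcal S$ in degree $\lambda$ and for $\mathcal S\star J_\nu$ in degree $\lambda+\nu$ are both the direct image of $\mathcal T$. Under Proposition 6.2.1, both maps $\phi$ are adjoint to the same map (A.3.1),
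$$\mathcal F_{\mathcal Y}\to(b,bt^\nu)^!\mathcal T=b^!\mathcal S[d_\lambda].$$
Thus $\phi$ commutes with translations, and Step 1 applies.

*Step 3: $\phi_0$ is invertible.* Let $p$ be the projection from affine flags to the Grassmannian. Take for $\mathcal F$ the $!$-pullback along $p$ of the $(N_1,\chi)$-average of $\delta_1$, and take $\mathcal S=p^!\mathrm{Vac}$.

Then $\mathcal F_{\mathcal Y}$ is extended by zero from the locus where $n$ can be chosen with $nb\in G(\mathcal O_D)$. That locus is a bundle over $Z$ with fibre $B^-/T$, and on it $\mathcal F_{\mathcal Y}$ is $\exp(-\chi_D(n))\otimes\omega[d_\lambda]$. Hence $F(\mathcal F)=\Omega$ in nonzero degrees. In the same way, $p_!\mathcal J$ is the kernel for the Grassmannian.

So $\phi$ is $\phi_0$ followed by the map induced by adjoining $x$ to $\mathrm{supp}(D)$. By Lemma A.2.1, the latter map is an isomorphism on the $!$-stalk at $\lambda x$. Step 2 now shows that $\phi_0$ is invertible on that $!$-stalk. The point $x$ is arbitrary and the ground field may be enlarged, so $\phi_0$ is invertible along every main diagonal. By factorization, it is invertible everywhere.

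Thus $\phi$ is a map of modules over the same algebra, and it is invertible on every $i_\lambda^!$. By (M1), it is an isomorphism. ∎
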